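\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sublemma}{Sublemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the shortest relations in Kac--Moody crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak g$ be any symmetrizable Kac--Moody algebra, and let $v$ be a vertex of a highest weight crystal of $\mathfrak g$ at which two raising operators are defined. We give a formula for the shortest relation between these operators above $v$, prove that its endpoint is unique, and determine which relations occur. This removes the doubly laced hypothesis from a theorem of Sternberg. In type $G_2$ there are fifteen cases, of degree at most $16$. We also solve the problem for lowering operators, where a relation need not exist.
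\end{abstract}

\maketitle

\section{Introduction}

Kashiwara \cite{K91} attached a colored directed graph, its crystal, to every integrable highest weight module of a symmetrizable Kac--Moody algebra $\mathfrak g$. A basic local question about this graph is how two edges leaving a vertex come together again. Fix two colors and call them $1$ and $2$. A \emph{relation above} a vertex $v$ is a pair of words in the raising operators $e_1,e_2$ that start with different operators and carry $v$ to the same vertex. The two words have the same length, the \emph{degree} of the relation.

Stembridge \cite{Stem} showed that in the simply laced case there is a relation of degree $2$ or $4$ whenever $e_1v$ and $e_2v$ are nonzero. Sternberg \cite{Ster}, proving a conjecture of Stembridge, showed that in the doubly laced case the shortest relation has degree $2$, $4$, $5$ or $7$, and listed its words. Axioms for doubly laced crystals were then given by Danilov, Karzanov and Koshevoy \cite{DKK} and by Tsuchioka \cite{Ts}. Hersh and Lenart \cite{HL} and Lynch \cite{Ly} found relations that do not follow from the shortest ones. Beyond the doubly laced case we know of no published classification. Sternberg raised the problem for $G_2$ and proposed a computer-assisted approach. Tsuchioka suggested that no finite list of relations suffices for $A_1^{(1)}$ and $A_2^{(2)}$, and asked whether an infinite list could be written down uniformly. We give one formula that covers every Cartan matrix.

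Put $a_1=-\langle h_2,\alpha_1\rangle$ and $a_2=-\langle h_1,\alpha_2\rangle$, and let $m=2,3,4,6,\infty$ according as $a_1a_2$ is $0,1,2,3$ or at least $4$. Given an ordering $\{i,j\}=\{1,2\}$, write $i_t=i$ for odd $t$ and $i_t=j$ for even $t$, and set
\[
P_0=0,\qquad P_1=1,\qquad P_{t+1}=a_{i_t}P_t-P_{t-1}.
\]
Then $P_t>0$ for $1\le t<m$. If $m$ is finite, then $P_{m-1}=1$ and $P_m=0$. For a finite sequence of integers $n=(n_1,\dots,n_L)$, we call $(i,n)$ \emph{admissible} if
\[
1\le L\le m-1,\qquad 1=\frac{n_1}{P_1}\ge\frac{n_2}{P_2}\ge\dots\ge\frac{n_L}{P_L}>0,
\]
and if in addition $a_i\ge a_j$ when $L=m-1$. For $0\le t\le L-1$ put
\[
k_t=\begin{cases}2&\text{if $a_{i_t}=1$ and $1\le t\le L-2$,}\\ 1&\text{otherwise.}\end{cases}
\]
All other $k_t$ and $n_t$ are zero. The relation attached to $(i,n)$ is
\begin{equation}\label{eq:R}
e_{i_{L+1}}^{k_{L-1}}\,e_{i_L}^{n_L+k_{L-2}}\cdots e_{i_2}^{n_2+k_0}\,e_{i_1}^{n_1}\,v
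=e_{i_L}^{n_L}\,e_{i_{L-1}}^{n_{L-1}+k_{L-1}}\cdots e_{i_1}^{n_1+k_1}\,e_{i_0}^{k_0}\,v .
\end{equation}
The exponent of $e_{i_t}$ is $n_t+k_{t-2}$ on the left and $n_t+k_t$ on the right.

The pair that applies at $v$ can be read from the graph. Let $\eps_c(v)$ be the number of times $e_c$ can be applied to $v$. Put $\lambda_i=\eps_i(v)-1$, $\lambda_j=\eps_j(v)$, $v_0=v$, and
\begin{equation}\label{eq:profile}
n_t=\eps_{i_t}(v_{t-1})-\lambda_{i_t},\qquad v_t=e_{i_t}^{n_t}v_{t-1}\qquad(t\ge1).
\end{equation}
The terms $n_1,\dots,n_L$ that precede the first zero form the \emph{$i$-profile} of $v$. Let $T_i$ be the largest $T\le L$ such that $n_t=P_t$ for all $t\le T$. We call $i$ a \emph{leading index} of $v$ if $T_i<T_j$, or if $T_i=T_j$ and $a_i\ge a_j$.

\begin{theorem}\label{thm:main}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra, let $B$ be the crystal of an integrable highest weight module of $\mathfrak g$, and let $v\in B$ satisfy $e_1v\neq0$ and $e_2v\neq0$. Let $i$ be a leading index of $v$ and let $n$ be the $i$-profile of $v$.
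\begin{enumerate}
\item The pair $(i,n)$ is admissible, and both sides of \eqref{eq:R} equal a vertex $z$ of $B$.
\item Every relation above $v$ uses each of $e_1,e_2$ at least as often as \eqref{eq:R} does. Every relation above $v$ of the same degree as \eqref{eq:R} ends at $z$.
\item The words that carry $v$ to $z$ are exactly the schedules of Definition~\ref{def:schedule}. In particular they depend only on $a_1$, $a_2$ and $(i,n)$.
\item Every admissible pair occurs for some $B$ and $v$.
\end{enumerate}
\end{theorem}

For $a_1a_2\le2$ this is Sternberg's theorem. The list for $G_2$ is in Example~\ref{ex:G2}. For $a_1a_2\ge4$ the shortest relations have unbounded degree, and \eqref{eq:R} is a uniform list of the kind Tsuchioka asked for.

Sternberg's theorem also covers the lowering operators $f_1,f_2$. In general this half needs a correction. Define relations below $v$, lower profiles and leading indices as above, with $f_c$ and $\varphi_c$ in place of $e_c$ and $\eps_c$. A lower profile may be infinite, and so may $T_i$.

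\begin{theorem}\label{thm:lower}
Let $v\in B$ satisfy $f_1v\ne0$ and $f_2v\ne0$. There is a relation below $v$ if and only if the lower profile of a leading index is finite. In that case parts (1)--(3) of Theorem~\ref{thm:main} hold for $f_1,f_2$, and every admissible pair occurs. Lower profiles are always finite if $a_1a_2\le3$. If $a_1a_2\ge4$, they are infinite whenever $e_1v=e_2v=0$.
\end{theorem}

It should be noted that $z$ need not be a least upper bound of $e_1v$ and $e_2v$ in the crystal order, since crystals of type $C_2$ already fail to be lattices \cite{Ly}. So the main task is the minimality statement (2). We work in the polyhedral realization of Nakashima and Zelevinsky \cite{NZ}, and we separate the two sides of a relation using Littelmann's initial direction, or key \cite{L}. Hersh and Lenart \cite{HL} used the key to study intervals at the extreme vertex of a crystal. To treat an arbitrary vertex, we apply it in an auxiliary tensor product to a subsequence of each path.

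\section{Background on rank 2 crystals}

If $a_1a_2=0$, the operators of the two colors commute, every profile is $(1)$, and both theorems are immediate. We assume from now on that $a_1a_2>0$. We use three sets of known facts.

\subsection*{Restriction and tensor products \cite{K91,K93}}
The edges of colors $1$ and $2$ split $B$ into highest weight crystals $B(\Lambda)$ of rank $2$, and every such crystal arises for some $B$. So we may assume that $\mathfrak g$ has rank $2$. Each $B(\Lambda)$ embeds in $B(\infty)$. The embedding respects $e_c$ and $\eps_c$, and it respects $f_c$ wherever $f_c$ is nonzero on $B(\Lambda)$. Each element of $B(\infty)$ lies in $B(\Lambda)$ for all sufficiently dominant $\Lambda$.

The product $B(\mu)\otimes B(\Lambda)$ is a disjoint union of highest weight crystals. Let $u_\mu$ be the highest vertex of $B(\mu)$, and put $\mu_c=\langle h_c,\mu\rangle$. Then
\[
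\eps_c(u_\mu\otimes x)=\max(0,\eps_c(x)-\mu_c).
\]
Moreover $e_c(u_\mu\otimes x)=u_\mu\otimes e_cx$ if $\eps_c(x)>\mu_c$, and $f_c(u_\mu\otimes x)=u_\mu\otimes f_cx$ if $\eps_c(x)\ge\mu_c$.

\subsection*{The polyhedral realization \cite[\S2.4 and Theorem 4.1]{NZ}}
For either ordering $(i,j)$, let $\Sigma$ be the set of finitely supported sequences $(x_t)_{t\ge0}$ of nonnegative integers such that $x_t=0$ for $t\ge m$ and
\[
P_{t+1}x_t\ge P_tx_{t+1}\qquad(0\le t<m-1).
\]
Give $x_t$ the color $i_t$ and the \emph{height}
\[
\eta_t(x)=x_t+\sum_{s>t}\langle h_{i_t},\alpha_{i_s}\rangle x_s .
\]
We display the coordinates as $(\dots,x_2,x_1,x_0)$. Then $\Sigma$ is a model of $B(\infty)$. The number $\eps_c(x)$ is the greatest height of color $c$. If it is positive, $e_c$ subtracts $1$ from the leftmost coordinate of color $c$ with that height. The operator $f_c$ adds $1$ to the rightmost such coordinate.

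The \emph{string} of $b\in B(\infty)$ is the sequence of exponents obtained by applying $e_{i_0}$ as often as possible, then $e_{i_1}$ as often as possible, and so on. Taking strings is also a bijection from $B(\infty)$ onto $\Sigma$.

\subsection*{Keys \cite[\S5]{L}}
For regular $\Lambda$, realize $B(\Lambda)$ by Lakshmibai--Seshadri paths (see \cite{K96}). The initial direction of $b$ is an element $\kappa(b)$ of the Weyl group with the following properties.
\begin{itemize}
\item $\kappa(b)=1$ if and only if $b$ is the highest vertex.
\item If $s_c\kappa(b)<\kappa(b)$, then $e_cb\ne0$.
\item If $e_cb\neq0$ and $\kappa(e_cb)\ne\kappa(b)$, then $\eps_c(b)=1$ and $\kappa(e_cb)=s_c\kappa(b)<\kappa(b)$.
\end{itemize}

\section{Analysis of a generic row}

The operators see only the heights of the coordinates, which suggests the following definition.

\begin{definition}
A \emph{row} is a finite sequence of at most $m$ positions, numbered $0,1,2,\dots$ from left to right and colored alternately. A \emph{state} $x$ gives each position $l$ an integer height $\sigma_l(x)$. We write $\eps_c(x)$ for the greatest height of color $c$, and call the positions that attain it \emph{peaks}. (If the color $c$ is absent, $\eps_c=-\infty$.)

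To \emph{fire} a position $l$ of color $c$ is to lower $\sigma_l$ by $1$, lower every height of color $c$ to the right of $l$ by $2$, and raise every height of the other color to the right of $l$ by $a_c$. The \emph{height of the firing} is the value of $\sigma_l$ just before it. The operator $e_c$ fires the leftmost peak of color $c$. A \emph{path} is a sequence of applications of $e_1$ and $e_2$.
\end{definition}

This is exactly how $e_c$ changes heights in $\Sigma$. Note that $e_c$ lowers $\eps_c$ by exactly $1$, and that successive applications of $e_c$ fire positions that move weakly to the left. By triangularity, two paths from one state have the same end if and only if they fire each position equally often. When comparing paths, we identify a firing by its position and by the number of earlier firings there.

\begin{claim}\label{claim:embed}
Take a state of a row with $N$ positions. For all large $C$ there is an $x\in\Sigma$, supported on $x_{N-1},\dots,x_0$, whose heights on these coordinates are those of the state increased by $C$.
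\end{claim}

\begin{proof}
Color the coordinates to match the row. The heights determine integers $x_{N-1},\dots,x_0$, and $x_{N-1}=\eta_{N-1}>0$ for large $C$. The recursion for $P$ gives
\[
P_{t+1}x_t-P_tx_{t+1}=\sum_{s=t}^{N-1}P_{s+1}(\eta_s-\eta_{s+2}),
\]
where $\eta_N=\eta_{N+1}=0$. For $t\le N-2$ this is a constant plus $C(P_{N-1}+P_N)$, so it is positive for large $C$. Descending induction on $t$ gives $x_t>0$, and hence $x\in\Sigma$.
\end{proof}

Let $\mu=(\mu_1,\mu_2)\in\mathbb Z^2$. A step $e_c$ is \emph{$\mu$-legal} if its height exceeds $\mu_c$, and a path is $\mu$-legal if all its steps are. One such path proceeds in \emph{rounds}: in round $t=1,2,\dots$ we apply $e_{i_t}$ as long as this is legal. The $i$-profile of a state is defined by \eqref{eq:profile}, so it lists the lengths of the rounds for $\mu=\lambda$.

\begin{claim}\label{claim:legal}
Let $x$ be a state with $\eps_j(x)\le\mu_j$.
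\begin{enumerate}
\item[(a)] All maximal $\mu$-legal paths from $x$ end at the same state $x^\mu$. There is a $b\in B(\infty)$ whose raising paths have the same words as the $\mu$-legal paths from $x$. If such a word takes $x$ to $y$ and $b$ to $b'$, then $\eps_c(b')=\max(0,\eps_c(y)-\mu_c)$.
\item[(b)] There is an $L\le m-1$ such that each such $y$ has a \emph{level} $\rho(y)\in\{0,\dots,L\}$ with the following properties. We have $\rho(x)=0$, and $\rho(y)=L$ if and only if $y=x^\mu$. If $\rho(y)=t<L$, then $\eps_{i_{t+1}}(y)>\mu_{i_{t+1}}$. A legal step from this $y$ raises the level by $1$ if it has color $i_{t+1}$ and height $\mu_{i_{t+1}}+1$, and otherwise preserves the level.
\item[(c)] The nonempty rounds are rounds $1,\dots,L$. If $n_1,\dots,n_L$ are their lengths, then $b$ has string $(0,n_1,\dots,n_L)$. Hence $n_1/P_1\ge\dots\ge n_L/P_L$.
\end{enumerate}
\end{claim}

\begin{proof}
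Add a large constant to $\mu$ and to all heights. By Claim~\ref{claim:embed} we may then regard $\mu$ as a dominant weight and $x$ as an element of some $B(\Lambda)$. The coordinates to the left of the row have height $0$, so legal steps in the row are the same as raising steps from $u_\mu\otimes x$. Embedding the component of $u_\mu\otimes x$ in $B(\infty)$ gives (a).

Now regard $b$ as an element of a crystal with regular highest weight. Since $\eps_j(b)=0$, we have $s_j\kappa(b)>\kappa(b)$. So $\kappa(b)=s_{i_1}\cdots s_{i_L}$ with $L\le m-1$, and this is its only reduced word. By the properties of keys, each $b'$ above $b$ has key $s_{i_{t+1}}\cdots s_{i_L}$ for some $t$, and $\rho(y)=t$ satisfies (b).

By (b), for $t\le L$ round $t$ is nonempty and its last step raises the level from $t-1$ to $t$. This gives (c).
\end{proof}

\begin{claim}\label{claim:peaks}
Let $n$ be the $i$-profile of a state $x$, and let $1\le T\le m-1$. Then $n_t=P_t$ for all $t\le T$ if and only if $x$ has peaks $l_1<\dots<l_T$ of colors $i_1,\dots,i_T$. In that case we may take $l_t$ to be the first position fired in round $t$.
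\end{claim}

\begin{proof}
Suppose that rounds $1,\dots,t-1$ have lengths $P_1,\dots,P_{t-1}$ and fire only to the left of a position $l$ of color $i_t$. By the recursion for $P$, the height of $l$ at the start of round $t$ is
\begin{equation}\label{eq:excess}
\lambda_{i_t}+P_t-\bigl(\eps_{i_t}(x)-\sigma_l(x)\bigr).
\end{equation}

Suppose the peaks exist. We show by induction that round $t$ has length $P_t$ and fires nothing to the right of $l_t$. Formula \eqref{eq:excess} at $l_t$ gives $n_t\ge P_t$, and Claim~\ref{claim:legal}(c) gives $n_t\le P_t$. By \eqref{eq:excess} again, no position of color $i_t$ to the right of $l_t$ is higher than $l_t$, so none of them fires in this round.

Conversely, suppose $n_t=P_t$ for $t\le T$, and let $l_t$ be the first position fired in round $t$. Cut the row off just after $l_t$, keeping $\lambda$. The rounds of the shorter row are the restrictions of the original rounds, and round $t$ still has length $P_t$. By Claim~\ref{claim:legal}(c), each earlier round $s$ still has length $P_s$. So all earlier rounds fire to the left of $l_t$, and \eqref{eq:excess} shows that $l_t$ is a peak of $x$.
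\end{proof}

For the rest of this section, $v$ is a state of a row with at least two positions, and \emph{position $0$ is a peak of $v$ of color $j$}. We fix $\mu$ with $\mu_j=\eps_j(v)$ and $\mu_i<\eps_i(v)$, and let $L\ge1$ be as in Claim~\ref{claim:legal}. No legal path from $v$ fires position $0$.

Put $r_0=0$. For $1\le t\le L$, let $r_t$ be the leftmost position to the right of $r_{t-1}$ that has color $i_t$ and height $\mu_{i_t}$ in $v^\mu$. To see that it exists, let $g_t$ be the last position fired in round $t$. Before round $t$ no height of color $i_{t+1}$ exceeds $\mu_{i_{t+1}}$, and round $t$ changes nothing to the left of $g_t$. Hence
\begin{equation}\label{eq:g}
0<g_1<g_2<\dots<g_L.
\end{equation}
So $g_t$ keeps the height $\mu_{i_t}$ after round $t$, and by induction $r_t$ exists and $r_t\le g_t$.

\begin{definition}
A firing on a path from $v$ is \emph{$\mu$-inner} if it occurs on the legal paths from $v$ to $v^\mu$, and \emph{outer} otherwise. The \emph{shadow} of the path at a given moment is the state obtained from $v$ by making only the inner firings that have occurred so far. We write $G_t$ for the first outer firing of $r_t$. A path is \emph{$\mu$-adapted} if it contains $G_0$ and is $\mu$-legal before $G_0$.
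\end{definition}

\begin{sublemma}\label{sub:shadow}
On a $\mu$-adapted path the inner firings form a $\mu$-legal path. Moreover the following hold.
\begin{enumerate}
\item[(a)] For $1\le t\le L$, the first outer firing to the right of $r_{t-1}$, if there is one, is $G_t$, and it comes after $G_{t-1}$.
\item[(b)] For $0\le t\le L$, when $G_t$ occurs the shadow has $\eps_{i_t}\le\mu_{i_t}$, and all inner firings at positions $\le r_t$ have occurred.
\item[(c)] Let $1\le t\le L$, and suppose that $G_{t-1}$ has occurred and $G_t$ has not. Then the shadow has a position of color $i_t$ and height at least $\mu_{i_t}$ to the right of $r_{t-1}$. An inner firing of color $i_{t-1}$ made in this period has height at least $\mu_{i_{t-1}}+2$ in the shadow.
\item[(d)] When $G_L$ occurs, the shadow is $v^\mu$.
\end{enumerate}
\end{sublemma}

\begin{proof}
Before $G_0$ the path equals its shadow, and $G_0$ fires a peak of height $\mu_j$. This gives (b) for $t=0$.

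Let $1\le t\le L$ and $r=r_{t-1}$. Suppose inductively that $G_{t-1}$ has just occurred, that (b) holds for it, that the shadow has moved legally so far, and that there has been no outer firing to the right of $r$. From now on every firing at a position $\le r$ is outer, and the shadow heights at these positions are those of $v^\mu$. Follow the path as long as each firing to the right of $r$ is a legal step for the shadow. Such firings are inner.

The first assertion of (c) holds at the start of this period. Indeed, if the shadow is $v^\mu$ we take $r_t$. Otherwise the shadow admits a legal step, which by (b) has color $i_t$ and lies to the right of $r$. The assertion persists, because a legal step of color $i_t$ leaves the fired position at height at least $\mu_{i_t}$, and steps of the other color lower no height of color $i_t$.

Consider the next firing to the right of $r$. Let it have position $l$, color $c$, and height $h$ in the shadow. To the right of $r$, true heights and shadow heights differ by a constant depending only on the color. So $l$ is the leftmost highest position of color $c$ to the right of $r$ in the shadow as well. If $h>\mu_c$, the firing is therefore a legal step for the shadow.

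Suppose $c=i_{t-1}$. The true difference $\sigma_l-\sigma_r$ is positive. It equals $h-\mu_c$ minus the number of outer firings of $r$, and that number is at least $1$. So $h\ge\mu_c+2$, which is the second assertion of (c).

The remaining case is $c=i_t$ and $h\le\mu_c$. The first assertion of (c) gives $h=\mu_c$, and no shadow height of color $i_t$ is greater. If the shadow has fired color $i_t$ since $G_{t-1}$, the leftmost position so fired still has height at least $\mu_c$, so it is not to the left of $l$. Hence no shadow height of color $i_{t-1}$ to the left of $l$ has risen since $G_{t-1}$, and these heights are still at most $\mu_{i_{t-1}}$. It follows that no legal continuation of the shadow fires a position $\le l$. So all inner firings at these positions have occurred, and the shadow heights there are those of $v^\mu$. Thus $l=r_t$ and the firing is $G_t$. This proves (a) and (b) and completes the induction.

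By (b) and Claim~\ref{claim:legal}(b), the level of the shadow at $G_t$ is not $t-1$. Inductively it is at least $t$. This proves (d), and so there are no inner firings after $G_L$.
\end{proof}

The next statement is what keeps the two sides of a relation apart.

\begin{sublemma}\label{sub:level}
Suppose a $\mu$-adapted path contains $G_{t-1}$ but not $G_t$, where $1\le t\le L$. Let $\rho_0$ and $\rho$ be the levels of its shadow at $G_0$ and at its end. If $\rho_0=0$, then $\rho\le t$. If $\rho_0>0$, then $\rho\ge\min(L,t+1)$.
\end{sublemma}

\begin{proof}
By Sublemma~\ref{sub:shadow}(b) and Claim~\ref{claim:legal}(b), the level at $G_s$ either equals $L$ or has the parity of $s$. If $\rho_0>0$, it follows by induction that the level at $G_s$ is at least $\min(L,s+2)$. Take $s=t-1$.

Now let $\rho_0=0$, and suppose that the level at $G_{s-1}$ is $s-1<L$. A rise from $s$ to $s+1$ requires a step of color $i_{s-1}$ and shadow height $\mu_{i_{s-1}}+1$. Sublemma~\ref{sub:shadow}(c) forbids this before $G_s$. So the level is at most $s$ until $G_s$, and by parity it equals $s$ at $G_s$. Induction gives $\rho\le t$.
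\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lower}}

We first treat a row. Let $v$ be as in the last section, put $\lambda_i=\eps_i(v)-1$ and $\lambda_j=\eps_j(v)$, and let $n=(n_1,\dots,n_L)$ be the $i$-profile of $v$. Assume that $(i,n)$ is admissible. Unless we say otherwise, inner firings, shadows, $r_t$ and $G_t$ now refer to $\mu=\lambda$.

Let $S_0=\{0\}$ and $S_t=\{l: r_{t-1}<l\le r_t\}$. For $0\le t\le L-1$ we define a list $D_t$ of $k_t$ outer firings in $S_t$. It begins with $G_t$. If $k_t=2$, its second term $G'_t$ is one further firing of $r'_t$, the leftmost position of color $i_t$ in $S_t$ whose height in $v^\lambda$ is at least $\lambda_{i_t}-1$. Let $D$ be the concatenation $D_0D_1\cdots D_{L-1}$, and let $z$ be the state obtained from $v^\lambda$ by making the firings of $D$.

\begin{sublemma}\label{sub:double}
Let $k_t=2$. On a $\lambda$-adapted path, the first firing in $S_t$ after $G_t$, if there is one, is $G'_t$. If $G_{t+1}$ occurs, then $G'_t$ precedes it.
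\end{sublemma}

\begin{proof}
We use Sublemma~\ref{sub:shadow}(a) and (b). From $G_t$ until the next firing in $S_t$, each position of color $i_{t-1}$ in $S_t$ is lower than $r_{t-1}$ and cannot fire. The heights of color $i_t$ in $S_t$ are, up to a common constant, those of $v^\lambda$ with $r_t$ lowered by $1$. The leftmost maximum among them is at $r'_t$.

When $G_{t+1}$ occurs, $r_{t+1}$ and $r_{t-1}$ have equal heights in the shadow. If $G_t$ were the only earlier outer firing in $S_t$, the true difference $\sigma_{r_{t+1}}-\sigma_{r_{t-1}}$ would be at most $a_{i_t}-1=0$. Then $r_{t+1}$ could not fire.
\end{proof}

\begin{lemma}\label{lem:min}
Let $\gamma$ and $\gamma'$ be paths from $v$ with the same end, starting with $e_i$ and $e_j$ respectively. Let $\mu_j=\lambda_j$, and let $\mu_i+1$ be the least height of a step of color $i$ made by $\gamma$ before it first fires position $0$. Then both paths contain every $\mu$-inner firing, every $\lambda$-inner firing, and every firing of $D$.
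\end{lemma}

\begin{proof}
The two paths contain the same firings, and $\gamma'$ begins by firing position $0$. So $\mu_i$ is defined, and the first step of $\gamma$ shows that $\mu_i\le\lambda_i$. Before position $0$ is fired, a step of color $j$ elsewhere has height greater than $\sigma_0(v)=\mu_j$. Hence both paths are $\mu$-adapted.

In this paragraph all notation refers to $\mu$. The paths have the same final shadow, of level $\rho$, and we claim that $\rho=L$. By Sublemma~\ref{sub:shadow}(d) this holds if they contain $G_L$. Otherwise let $G_t$ be the first one missing. For $\gamma'$ we have $\rho_0=0$. For $\gamma$ we have $\rho_0>0$, since it makes a step of color $i$ and height $\mu_i+1$ before $G_0$. Sublemma~\ref{sub:level} gives
\[
\min(L,t+1)\le\rho\le t,
\]
which forces $\rho=L$. So all $\mu$-inner firings occur.

Every $\lambda$-legal path is $\mu$-legal, so all $\lambda$-inner firings occur too. Return to the notation for $\lambda$. The path $\gamma'$ is $\lambda$-adapted, with $\rho_0=0$ and final level $L$. By Sublemma~\ref{sub:level} it contains $G_0,\dots,G_{L-1}$, and by Sublemma~\ref{sub:double} it contains all of $D$.
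\end{proof}

We now show that this lower bound is attained.

\begin{sublemma}\label{sub:concave}
For $0\le t\le L-1$ we have $a_{i_t}k_t\ge k_{t-1}+k_{t+1}$.
\end{sublemma}

\begin{proof}
If no $k_s$ equals $2$, then either $a_{i_t}\ge2$ or $t\in\{0,L-1\}$, and the inequality is clear. Otherwise $L\ge3$, so $\{a_1,a_2\}=\{1,a\}$ with $a\ge2$. If $a=2$, then $L=3=m-1$ and $a_i=1$, which is not admissible. So $a\ge3$.

If $a_{i_t}=1$, then $k_{t\pm1}\le1$, and either $k_t=2$ or one of $k_{t\pm1}$ is zero. If $a_{i_t}=a$, the inequality can fail only when $a=3$ and $k_{t-1}=k_{t+1}=2$. This forces $L=5=m-1$, $t=2$ and $a_j=3$, which is not admissible.
\end{proof}

\begin{definition}\label{def:schedule}
Let $b\in B(\infty)$ be the element with string $(0,n_1,\dots,n_L)$. Take any sequence of operators that raises $b$ to the highest vertex, and call its terms inner letters. Shuffle it with the sequence of outer letters made of blocks $0,1,\dots,L-1$ in this order, where block $t$ is $k_t$ copies of $e_{i_t}$. At each moment let $b'$ be the result of applying to $b$ the inner letters used so far. The shuffled word is a \emph{schedule} if it obeys two rules.
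\begin{enumerate}
\item[(S1)] The $u$th letter of block $t$ is used only when $\eps_{i_t}(b')<u$.
\item[(S2)] If the last outer letter used was the $u$th letter of block $t$, then an inner letter of color $i_t$ is used only when $\eps_{i_t}(b')>u$.
\end{enumerate}
\end{definition}

Both sides of \eqref{eq:R} are schedules. For both, the inner letters are those of the rounds $e_{i_t}^{n_t}$. On the left, block $t-2$ comes directly after round $t$ (round $L+1$ being empty). On the right, block $0$ comes first and block $t$ comes directly after round $t$. Each block is used when the relevant $\eps_c(b')$ is zero, and the situation of (S2) never arises.

\begin{lemma}\label{lem:words}
The words that carry $v$ to $z$ are exactly the schedules. On each of them, every step of color $c$ has height at least $\eps_c(v)$.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:legal}, the shadow of a $\lambda$-adapted path corresponds to an element $b'$ above $b$. Before $G_0$, the operator $e_c$ makes an inner firing if $\eps_c(b')>0$, and $e_j$ makes $G_0$ if $\eps_j(b')=0$.

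Now consider a $\lambda$-adapted path whose outer firings so far are $D_0,\dots,D_{t-1}$ and the first $u\ge1$ terms of $D_t$. We determine what each operator does next. Put $u_s=k_s$ for $s<t$, $u_t=u$, and $u_s=0$ for $s>t$. Up to a constant depending only on $c$, the true height of a position $l$ of color $c$ is
\[
H_l=(\text{shadow height of }l)-\lambda_c+o_l+2o'_l-a_{3-c}\,o''_l .
\]
Here $o_l$ counts the outer firings at $l$, while $o'_l$ and $o''_l$ count those to the right of $l$ of color $c$ and of the other color. For $l>r_t$ all three counts vanish. For $l\le r_t$ the shadow height is the height in $v^\lambda$.

Let $s\le t$. By the definitions of $r_s$ and $r'_s$, the maximum of $H_l$ over the positions of color $i_s$ in $S_s$ is
\[
M_s=u_s+2(u_{s+2}+u_{s+4}+\cdots)-a_{i_{s+1}}(u_{s+1}+u_{s+3}+\cdots).
\]
A position $l$ of color $i_{s-1}$ in $S_s$ lies to the left of $r_s$, so
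\[
H_l\le M_{s-1}-u_{s-1}+a_{i_s}(u_s-1)\le M_{s-1}.
\]
For $1\le s<t$, Sublemma~\ref{sub:concave} gives
\[
M_{s-1}-M_{s+1}=u_{s-1}-a_{i_s}u_s+u_{s+1}\le u_{s+1}-k_{s+1}\le0 .
\]
So among the positions $\le r_t$, the maximum of $H$ in color $i_t$ is $M_t=u$. If $u<k_t$, it is attained only in $S_t$. In color $i_{t+1}$ there are no such positions if $t=0$, and otherwise the maximum is $M_{t-1}=k_{t-1}-a_{i_t}u$. This is at most $-k_{t+1}$ if $u=k_t$. It is $0$ if $u<k_t$, since then $u=a_{i_t}=k_{t-1}=1$. We conclude the following.
\begin{itemize}
\item If $\eps_{i_t}(b')>u$, then $e_{i_t}$ makes an inner firing. Otherwise it makes an outer firing at a position $\le r_t$. If $u<k_t$, that firing is $G'_t$ by Sublemma~\ref{sub:double}.
\item If $\eps_{i_{t+1}}(b')>0$, then $e_{i_{t+1}}$ makes an inner firing. If $\eps_{i_{t+1}}(b')=0$, $u=k_t$ and $t\le L-2$, then it fires to the right of $r_t$ by Sublemma~\ref{sub:shadow}(c). This firing is outer, so it is $G_{t+1}$.
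\end{itemize}
By induction along the word, every schedule makes exactly the inner firings and the firings of $D$. So it ends at $z$.

Conversely, let $\gamma$ be a path from $v$ to $z$. We claim that $\gamma$ is $\lambda$-adapted. This is clear if it starts with $e_j$. Otherwise apply Lemma~\ref{lem:min} to $\gamma$ and the right side of \eqref{eq:R}; we must show that $\mu=\lambda$. Suppose $\mu_i<\lambda_i$. Then the rounds that compute the $i$-profile of $v^\lambda$ are $\mu$-legal, so their firings occur in $\gamma$. The positions $r_1<\dots<r_L$ are peaks of $v^\lambda$. By Claim~\ref{claim:peaks}, the first $L$ of these rounds begin at peaks $l_1<\dots<l_L$ of $v^\lambda$, and then $l_t\ge r_t$ for all $t$. So $\gamma$ has a $\lambda$-outer firing to the right of $r_{L-1}$. But $D$ has none. This proves the claim.

By Sublemmas~\ref{sub:shadow} and~\ref{sub:double}, the inner firings of $\gamma$ form a legal path and its outer firings occur in the order of $D$. Sublemma~\ref{sub:shadow}(b) gives (S1) for $u=1$. The first item above gives (S2), and (S1) for $u=2$. So $\gamma$ is a schedule.

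It remains to bound the heights. Position $0$ fires once, at height $\lambda_j$. Every other step of color $j$ is strictly higher than position $0$, so it has height at least $\lambda_j$. Before $G_1$, true heights of color $i$ are at least their shadow heights, so steps of color $i$ have height at least $\lambda_i+1$. The $u$th firing of $D_1$ has height $\lambda_i+a_j-u+1\ge\lambda_i+1$, because $a_j\ge k_1$. From $G_1$ on, some position of color $i$ in $S_1$ therefore has height at least $\lambda_i$. The later steps of color $i$ outside $D_1$ lie to its right, so they are strictly higher.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Realize $v$ in $\Sigma$. If $m$ is finite, choose the coloring of the coordinates in which $x_{m-1}$ has color $j$. Let $e_i$ and $e_j$ act on $v$ at the coordinates $p$ and $q$. Form the row that starts at whichever of $p,q$ is further left and extends to $x_0$. A coordinate of color $c$ to the left of this row has height less than $\eps_c(v)$, so both profiles of $v$ can be computed in the row.

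Suppose that $p$ is to the left of $q$. By Claim~\ref{claim:peaks} there is an alternating chain of $T_j$ peaks starting with color $j$, and we may put $p$ in front of it. Since $T_i\le T_j$, the same claim forces $T_j+1=m$. Then the chain occupies all of $x_{m-1},\dots,x_0$, so $p$ has color $j$, which is false. Hence the row starts at $q$.

Claim~\ref{claim:legal} gives $L\le m-1$ and the required inequalities for $n$. If $L=m-1$, then $P_L=1$ forces $n_t=P_t$ for all $t\le L$. In that case $T_i=T_j=m-1$, and so $a_i\ge a_j$. Thus $(i,n)$ is admissible and both lemmas apply.

By the height bound in Lemma~\ref{lem:words}, every schedule is a path in the crystal as well as in the row. This proves (1). A path from $v$ to $z$ in the crystal changes no coordinate outside the row, which proves (3).

Now take any relation above $v$. A step to the left of the row shifts all heights of each color in the row by a constant. Deleting these steps therefore leaves two paths in the row as in Lemma~\ref{lem:min}. So every coordinate of the endpoint is at most the corresponding coordinate of $z$. This proves (2).

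For (4), let $(i,n)$ be admissible. Take the row with positions $0,\dots,L$ of colors $i_0,\dots,i_L$. Claim~\ref{claim:embed} gives an $x\in B(\infty)$ whose heights are $C>0$ on this row and $0$ to the left of it. Put
\[
v=f_{i_1}^{n_1}\cdots f_{i_L}^{n_L}x,\qquad \mu=(C,C).
\]
The operators $f_c$ act at the rightmost maximum. By descending induction on $t$, the factor $f_{i_t}^{n_t}$ therefore changes only positions $\ge t$, and position $t$ has height at least $C$ while it acts. So for $\Lambda$ sufficiently dominant we have
\[
u_\mu\otimes v=f_{i_1}^{n_1}\cdots f_{i_L}^{n_L}(u_\mu\otimes x)\quad\text{in }B(\mu)\otimes B(\Lambda).
\]
The vertex $u_\mu\otimes x$ is highest and $(0,n_1,\dots,n_L)\in\Sigma$, so this sequence is the string of $u_\mu\otimes v$. Hence $\eps_i(v)=C+1$ and $\eps_j(v)\le C$. Position $0$ still has height $C$, so $\eps_j(v)=C$ and the $i$-profile of $v$ is $n$. Position $0$ is a peak to the left of every peak of color $i$, so $T_j\ge\min(T_i+1,m-1)$ by Claim~\ref{claim:peaks}. If $T_i=m-1$, then $a_i\ge a_j$ by admissibility. Thus $i$ is a leading index of $v$.
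\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $m$ is finite, reversing the arrows of a rank $2$ highest weight crystal gives the crystal of the dual module, and Theorem~\ref{thm:main} applies.

Let $m=\infty$, and let $v\in B(\Lambda)$ have coordinates $x\in\Sigma$. If $x_t$ has color $c$, put $\tau_t=\eta_t(x)+\langle h_c,\operatorname{wt}v\rangle$. Then $\varphi_c(v)$ is the greatest $\tau_t$ of color $c$. When it is positive, $f_c$ acts at the least $t$ attaining it. This lowers $\tau_t$ by $1$, lowers the later $\tau_s$ of color $c$ by $2$, and raises the other later $\tau_s$ by $a_c$. So $\tau_0,\tau_1,\dots$ are the heights of a row that is infinite to the right, on which the $f_c$ obey the firing rule.

Name the colors so that the leftmost peak has color $j$, and discard the positions to its left as in the previous proof. Any finitely many paths in the remaining row are paths in all its sufficiently long initial segments, where our results apply. Claim~\ref{claim:peaks} gives $T_j\ge T_i+1$. So either $i$ is the leading index, or $T_1=T_2=\infty$ and both lower profiles are infinite. The latter happens if $e_1v=e_2v=0$, since then $x=0$ and every position is a peak.

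If the lower $i$-profile is finite, Lemmas~\ref{lem:min} and~\ref{lem:words} give (1)--(3) exactly as before. If it is infinite, the number of inner firings in an initial segment tends to infinity with the length of the segment. By Lemma~\ref{lem:min} a relation would contain all of them, so there is no relation.

Finally, take the state on positions $0,\dots,L$ built in the proof of (4), and apply Claim~\ref{claim:embed} to its mirror image. For $\Lambda$ sufficiently dominant, this gives a vertex of $B(\Lambda)$ whose heights $\tau_0,\dots,\tau_L$ are positive and reproduce that state up to one constant for each color. For large $C$ the later heights are too low to affect either profile. So every admissible pair occurs.
\end{proof}

\begin{example}\label{ex:G2}
In type $G_2$ let $\alpha_1$ be short, so that $a_1=1$ and $a_2=3$. Then $(P_1,\dots,P_5)$ is $(1,3,2,3,1)$ for $i=2$ and $(1,1,2,1,1)$ for $i=1$. There are thirteen admissible pairs with $i=2$ and five with $i=1$. For $i=1$, the sequences $(1)$, $(1,1)$, $(1,1,1)$ have the same schedules as $(1)$, $(1,1)$, $(1,2,1)$ have for $i=2$. These are the words of degrees $2$, $4$, $7$ in Sternberg's list. The fifteen cases left after removing these repetitions are in Table~\ref{tab:G2}.

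\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|l}
i&n&\text{degree}&\text{relation}\\ \hline
2&(1)&2&e_1e_2=e_2e_1\\
2&(1,1)&4&e_2e_1^2e_2=e_1e_2^2e_1\\
2&(1,2)&5&e_2e_1^3e_2=e_1^2e_2^2e_1\\
2&(1,3)&6&e_2e_1^4e_2=e_1^3e_2^2e_1\\
2&(1,2,1)&7&e_1e_2^2e_1^3e_2=e_2e_1^3e_2^2e_1\\
2&(1,3,1)&8&e_1e_2^2e_1^4e_2=e_2e_1^4e_2^2e_1\\
1&(1,1,2)&8&e_2e_1^4e_2^2e_1=e_1^2e_2^2e_1^3e_2\\
2&(1,3,2)&9&e_1e_2^3e_1^4e_2=e_2^2e_1^4e_2^2e_1\\
2&(1,2,1,1)&10&e_2e_1^3e_2^2e_1^3e_2=e_1e_2^2e_1^4e_2^2e_1\\
1&(1,1,2,1)&10&e_1e_2^2e_1^4e_2^2e_1=e_2e_1^3e_2^2e_1^3e_2\\
2&(1,3,1,1)&11&e_2e_1^3e_2^2e_1^4e_2=e_1e_2^2e_1^5e_2^2e_1\\
2&(1,3,2,1)&12&e_2e_1^3e_2^3e_1^4e_2=e_1e_2^3e_1^5e_2^2e_1\\
2&(1,3,2,2)&13&e_2e_1^4e_2^3e_1^4e_2=e_1^2e_2^3e_1^5e_2^2e_1\\
2&(1,3,2,3)&14&e_2e_1^5e_2^3e_1^4e_2=e_1^3e_2^3e_1^5e_2^2e_1\\
2&(1,3,2,3,1)&16&e_1e_2^2e_1^5e_2^3e_1^4e_2=e_2e_1^4e_2^3e_1^5e_2^2e_1
\end{array}
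\]
\caption{The shortest relations in type $G_2$}
\label{tab:G2}
\end{table}

The fifteen sets of schedules are distinct. In degree $8$, the word $e_1e_2^2e_1^4e_2$ is a schedule only for $i=2$. In degree $10$ the two displayed equations agree, but $e_1e_2e_1^2e_2^2e_1^2e_2e_1$ is a schedule only for $i=1$.
\end{example}

\begin{example}
In type $A_1^{(1)}$ we have $P_t=t$, and no $k_t$ equals $2$. So the shortest relations are given by \eqref{eq:R} for the sequences with $1=n_1\ge n_2/2\ge\dots\ge n_L/L>0$.

Here the criterion of Theorem~\ref{thm:lower} takes a simple form. Put $E=\eps_1+\eps_2$. If $f_1v$ and $f_2v$ are nonzero, \emph{there is a relation below $v$ if and only if $E(v)\ge2$}. Indeed, $\varphi_1+\varphi_2-E$ is constant on $B(\Lambda)$, so either lower profile satisfies
\[
n_{t+1}=1+E(v_t)-E(v).
\]
If the profile is finite, taking $t=L$ gives $E(v)=1+E(v_L)\ge2$. Suppose it is infinite. The largest index of a nonzero coordinate grows by at most $1$ in each round after the first, and as in \eqref{eq:g} the last position fired grows by at least $1$. So for all large $t$, round $t$ begins beyond the support, where $\eta=0$. This means that $\eps_{i_t}(v_{t-1})=0$. Hence $E(v_t)=n_t$ and $n_{t+1}=n_t+1-E(v)$ for all large $t$, which forces $E(v)\le1$.
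\end{example}

\section{Further work}

Two questions remain. The first concerns the other minimal upper bounds of $e_1v$ and $e_2v$. Lemma~\ref{lem:min} bounds their coordinates but does not list them. Sternberg \cite{Ster} reports unpublished calculations suggesting more than $40$ relations for $G_2$. We do not know exactly what was counted there. Our fifteen cases include only relations that are shortest at their vertex, and it would be interesting to know whether the other minimal upper bounds account for the difference.

The second question is what happens when the words joining $e_1v$ and $e_2v$ may use further colors. Our level function depends on the fact that every element of a dihedral group, apart from the longest, has a unique reduced word. In higher rank it would have to be replaced by the key itself, and the examples of \cite{HL} suggest that the answer will be more complicated.

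\end{document}
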